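# Carrying a chart around a loop: a short proof of the Brandenbursky–Kędra embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenbursky and Kędra proved that the volume-preserving diffeomorphisms that are isotopic to the identity and fix a small ball map onto the fundamental group modulo the Gottlieb group. They showed that this map is large scale Lipschitz for the $L^p$-metric, and deduced quasi-isometric embeddings of free abelian groups and products of free groups. We prove their theorem from two elementary lemmas, by the same argument in every dimension. The proof uses no embedded curves, tubular neighbourhoods, Moser's theorem or covering spaces. We then deduce their three embedding theorems from one proposition.

## 1. Introduction

### Setting

Let $M$ be a compact connected oriented Riemannian manifold of dimension $d\ge2$, possibly with boundary, with volume form $\mu$. Let $\mathcal G=\operatorname{Diff}_0(M,\mu)$ be the identity component of the group of volume-preserving diffeomorphisms that are the identity near $\partial M$. Any differentiability class from $C^1$ to $C^\infty$ is allowed. For $1\le p<\infty$ put
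$$
\|g\|_p=\inf\int_0^1\Big(\int_M|\dot g_t(x)|^p\,\mu\Big)^{1/p}dt,
$$
where the infimum is over smooth isotopies in $\mathcal G$ from the identity to $g$. The $L^p$-metric is $\mathbf d_p(f,g)=\|fg^{-1}\|_p$.

Finitely generated groups carry right-invariant word metrics, with norm $|\cdot|$. For homomorphisms it therefore suffices to compare norms. Quasi-isometric embeddings of groups are required to be injective homomorphisms. An element $\gamma$ is *undistorted* if $k\mapsto\gamma^k$ is a quasi-isometric embedding of $\mathbb Z$.

Let $(g_t)$ be a path in $\mathcal G$ starting at the identity. The *trace* of a point $x$ is the path $t\mapsto g_t(x)$. If $\sigma$ is a path from $m$ to $x$, the square $(s,t)\mapsto g_t(\sigma(s))$ shows:

> $(*)$ If $g_1$ fixes every point of $\sigma$, then the trace of $m$ is homotopic to the loop that follows $\sigma$, then the trace of $x$, then $\sigma$ backwards.

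Fix an interior point $m$. The traces of $m$ under loops in $\mathcal G$ form the *Gottlieb group* $G_\mu\subset\pi_1(M,m)$. By $(*)$, this subgroup is central and is respected by change of base point. Put $\Gamma_m=\pi_1(M,m)/G_\mu$.

For an open ball $B=B(m,r)$, let $\mathcal G_B\subset\mathcal G$ be the subgroup fixing $B$ pointwise, with the metric restricted from $\mathcal G$. Define
$$
\Phi_m\colon\mathcal G_B\to\Gamma_m
$$
by sending $g$ to the class of the trace of $m$ under a path from the identity to $g$. Two such paths differ by a loop, so $\Phi_m$ is well defined. Following $g_t$ by $f_t\circ g$ concatenates the traces, so $\Phi_m$ is a homomorphism. Here a product of loops traverses the right factor first.

### The theorems

The main theorem of [BK] is the following.

**Theorem A** ([BK, Theorem 1.2]). *For all sufficiently small $r>0$, the homomorphism $\Phi_m\colon\mathcal G_{B(m,r)}\to\Gamma_m$ is surjective and large scale Lipschitz. The latter means that $|\Phi_m(g)|\le C(1+\|g\|_p)$ for a constant $C$ independent of $g$.*

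In dimension one $\Gamma_m$ is trivial, so nothing is lost by assuming $d\ge2$.

**Theorem B** ([BK, Theorems 1.3–1.5]). *The following groups embed quasi-isometrically in $(\mathcal G,\mathbf d_p)$.*

* **(a)** *$\mathbb Z^n$ for every $n$, if $\Gamma_m$ has an undistorted element.*
* **(b)** *Every finite direct product of finitely generated free groups, if $d\ge3$ and $\Gamma_m$ contains a quasi-isometrically embedded non-abelian free group.*
* **(c)** *Every direct product of $2g+k-2$ finitely generated free groups, if $M$ is a surface of genus $g$ with $k$ boundary components and $2g+k-2\ge1$.*

### Previous work

Eliashberg and Ratiu [ER] proved that $\mathcal G$ has infinite diameter when $b_1(M)>0$ and $\pi_1(M)$ has trivial centre. Theorem B generalizes this.

The simplest proof of Theorem A that I know in the literature is the original one. For surjectivity it represents generators by embedded circles, surrounds them by tubes on which the volume form is standard, and twists the tubes. The tube construction, with Moser's theorem supplying the standard volume form, is still in use [Br]. For the estimate, [BK] lifts traces to the covering with deck group $\Gamma_m$, applies the Švarc–Milnor lemma, and averages over the ball. In [BMS] this use of the Švarc–Milnor lemma is credited to Polterovich.

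For surfaces, Brandenbursky, Marcinkowski and Shelukhin [BMS] later embedded all right-angled Artin groups. This is stronger than the two-dimensional part of Theorem B, but it uses compactified configuration spaces and undistortion results for mapping class groups.

### What is new

The statements are those of [BK]. The contribution is a proof with fewer ingredients.

The main change is to push a ball around a loop by moving a single chart. The velocity field is made global by one pull-back of a closed form. At each moment the field is supported near one point, so self-intersections of the loop do not matter.

| Step in Theorem A | In [BK] | Here |
|---|---|---|
| Choice of loops | Embedded generators, which need general position or surface topology | Any smooth loops |
| Pushing a ball | Volume-preserving trivialization of a tubular neighbourhood, then a twist | A moving chart and a pull-back |
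| Word length | A covering, the Švarc–Milnor lemma, homotopy lifting | Cutting a loop in $M$ into short arcs |
| Averaging | Fubini and Hölder | The same |

The tools are classical. Extending an isotopy through its velocity field is standard, as is normalizing a volume form by changing one coordinate. See [Bo, Kr] for related volume-preserving constructions. Lemma 2 is the subdivision argument behind the Švarc–Milnor lemma [Mi], carried out in $M$ itself. The averaging step and the use of disjoint supports come from [BK]. No result of these papers is assumed below.

## 2. Proof of Theorem A

**Lemma 1.** *Let $U$ be an open subset of the interior of $M$, and let $c\colon[0,1]\to U$ be any smooth path with $c(0)=c(1)=m$. There is a smooth volume-preserving isotopy $(g_t)$, compactly supported in $U$, such that $g_0=\mathrm{id}$, $g_t(m)=c(t)$, and $g_1=\mathrm{id}$ near $m$.*

*Proof.* **Step 1: carry a chart around $c$.** Parallel transport a positive orthonormal frame along $c$. Since $M$ is oriented, the frame returns rotated by an element of $SO(d)$. Undoing this rotation along a path in $SO(d)$ gives a smooth family of positive frames $A_t\colon\mathbb R^d\to T_{c(t)}M$ with $A_1=A_0$.

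On a small ball about $0$, the maps $E_t=\exp_{c(t)}\circ A_t$ are charts with image in $U$. Write $E_t^*\mu=\rho_t\,dx$, where $\rho_t>0$. The map
$$
\kappa_t(x)=\Big(\int_0^{x_1}\rho_t(s,x_2,\dots,x_d)\,ds,\ x_2,\dots,x_d\Big)
$$
fixes $0$, is injective, and has Jacobian $\rho_t$. By compactness of $[0,1]$, the charts $e_t=E_t\circ\kappa_t^{-1}$ are all defined on one open ball $\Delta$ about $0$. They depend smoothly on $t$ and satisfy
$$
e_t(0)=c(t),\qquad e_t^*\mu=dx,\qquad e_1=e_0 .
$$

**Step 2: extend the velocity field.** Let $X_t=\dot e_t\circ e_t^{-1}$, a vector field on $e_t(\Delta)$. The form $\iota_{X_t}\mu$ is closed, because $e_t^*(d\iota_{X_t}\mu)=\partial_t(e_t^*\mu)=0$.

Choose a smooth compactly supported function $\chi\colon\Delta\to[0,1]$ equal to $1$ on a smaller open ball $\Delta'$ about $0$. Define $P_t\colon M\to e_t(\Delta)$ by
$$
P_t(e_t(x))=e_t(\chi(x)\,x)\quad\text{for }x\in\Delta,\qquad P_t=c(t)\ \text{ outside }e_t(\Delta).
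$$
This is a smooth family of maps. Each $P_t$ is the identity on $e_t(\Delta')$ and is constant outside $e_t(\operatorname{supp}\chi)$. Define a vector field $Y_t$ on $M$ by
$$
\iota_{Y_t}\mu=P_t^*(\iota_{X_t}\mu).
$$
The right side is closed, so $Y_t$ is divergence free. It vanishes outside $e_t(\operatorname{supp}\chi)$, because a constant map pulls back a form of degree $d-1\ge1$ to zero. Hence the flow $g_t$ of $Y_t$ preserves volume and is compactly supported in $U$.

On $e_t(\Delta')$ we have $Y_t=X_t$. So for $x\in\Delta'$ the path $t\mapsto e_t(x)$ is a flow line, that is, $g_t(e_0(x))=e_t(x)$. Taking $x=0$ gives $g_t(m)=c(t)$. Taking $t=1$ gives $g_1=\mathrm{id}$ on $e_0(\Delta')$. ∎

**Lemma 2.** *Fix $D>\operatorname{diam}M$, and let $S\subset\pi_1(M,m)$ be the set of classes of loops of length at most $3D$. Then $S$ is a finite symmetric generating set, and every piecewise $C^1$ loop $c$ at $m$ satisfies*
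$$
|[c]|_S\le1+\operatorname{length}(c)/D .
$$

*Proof.* Cut $c$ into at most $1+\operatorname{length}(c)/D$ arcs of length at most $D$. Join each cut point to $m$ by a path of length less than $D$. This writes $[c]$ as a product of elements of $S$, one for each arc.

The set $S$ is clearly symmetric. Loops of length at most $3D$, parametrized on $[0,1]$ at constant speed, are $3D$-Lipschitz. If $S$ were infinite, Arzelà–Ascoli would give a uniformly convergent sequence of pairwise non-homotopic loops. This is impossible, since its terms are eventually homotopic to the limit. ∎

**Proof of Theorem A.** Give $\Gamma_m$ the word norm defined by the image of $S$. Any other finite generating set changes only the constant $C$.

*Surjectivity.* Represent each element of $S$ by a smooth loop in the interior of $M$, and apply Lemma 1. For all small $r$, the finitely many resulting diffeomorphisms fix $B(m,r)$ pointwise. Their images under $\Phi_m$ generate $\Gamma_m$.

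*The estimate.* Let $B=B(m,r)$, let $g\in\mathcal G_B$, and let $(g_t)$ be any isotopy in $\mathcal G$ from the identity to $g$. Each $x\in B$ is joined to $m$ by a path of length less than $\min(r,D)$. This path lies in $B$, so $g$ fixes it pointwise. By $(*)$ and Lemma 2,
$$
|\Phi_m(g)|\le 3+\frac1D\int_0^1|\dot g_t(x)|\,dt\qquad\text{for every }x\in B .
$$
Average over $B$ and exchange the integrals. By Hölder's inequality, the average of $|\dot g_t|$ over $B$ is at most $\mu(B)^{-1/p}\big(\int_M|\dot g_t|^p\mu\big)^{1/p}$. Taking the infimum over isotopies gives
$$
|\Phi_m(g)|\le 3+\frac{\|g\|_p}{D\,\mu(B)^{1/p}} .\qquad ∎
$$

## 3. Proof of Theorem B

All three parts follow from one statement.

**Proposition 3.** *Let $F$ be a finitely generated free group. Let $U_1,\dots,U_n$ be disjoint open subsets of the interior of $M$, and let $m_i\in U_i$. Suppose that for each $i$ there is a quasi-isometric embedding $h_i\colon F\to\Gamma_{m_i}$ sending the free generators to classes of loops in $U_i$. Then $F^n$ embeds quasi-isometrically in $\mathcal G$.*

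*Proof.* Smooth these loops and apply Lemma 1 in $U_i$. Since $F$ is free, we obtain a small ball $B_i\subset U_i$ about $m_i$ and a homomorphism $\psi_i\colon F\to\mathcal G_{B_i}$ with $\Phi_{m_i}\circ\psi_i=h_i$. Every element of $\psi_i(F)$ is the endpoint of an isotopy supported in $U_i$.

The sets $U_i$ are disjoint, so
$$
\Psi(w_1,\dots,w_n)=\psi_1(w_1)\cdots\psi_n(w_n)
$$
is a homomorphism. Isotopies supported in $U_j$ fix $B_i$ for $j\ne i$. Hence $\Psi(w)\in\mathcal G_{B_i}$ and $\Phi_{m_i}(\Psi(w))=h_i(w_i)$. Thus $\Psi$ is injective, and Theorem A gives
$$
|w|=\sum_i|w_i|\le C_1\sum_i\big(1+|h_i(w_i)|\big)\le C_2\big(1+\|\Psi(w)\|_p\big).
$$
The bound $\|\Psi(w)\|_p\le C_3|w|$ is the triangle inequality. ∎

For (b) and (c) it suffices to embed powers of $F_2=\langle a,b\rangle$. Indeed, $x_j\mapsto a^jba^{-j}$ embeds any finitely generated free group quasi-isometrically in $F_2$, because no letter $b^{\pm1}$ cancels in the image of a reduced word. It remains to find the sets $U_i$, which needs only textbook topology.

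**Parts (a) and (b) for $d\ge3$.** Let $F=\mathbb Z$ in (a) and $F=F_2$ in (b). The hypothesis gives a quasi-isometric embedding $h\colon F\to\Gamma_m$. Represent it by a map of a bouquet of circles into $M$, and take $n$ copies of this map.

By general position, a map from a finite graph to a manifold of dimension at least three is homotopic to an embedding in the interior. So the $n$ bouquets can be made disjoint. Each still induces $h$, up to a change-of-base-point isomorphism. Take disjoint neighbourhoods $U_i$ of the bouquets and apply Proposition 3.

**Part (a) for $d=2$.** If the Euler characteristic of $M$ is non-negative, then $\pi_1(M)$ is abelian, so $\Gamma_m$ is an infinite finitely generated abelian group. If it is negative, then $\pi_1(M)$ has trivial centre and infinite abelianization, and $\Gamma_m=\pi_1(M,m)$. In both cases there is a non-zero homomorphism $\theta\colon\Gamma_m\to\mathbb Z$.

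The standard generators of $\pi_1(M)$ are simple closed curves, and one of them, $\gamma$, has $\theta(\gamma)\ne0$. It is undistorted, since $|j|\le|\theta(\gamma^j)|\le C|\gamma^j|$ for all $j\in\mathbb Z$. Apply Proposition 3 with $F=\mathbb Z$ and $n$ disjoint annuli parallel to $\gamma$.

**Part (c).** Put $n=2g+k-2\ge1$. As above, $\Gamma_m=\pi_1(M,m)$. Give $M$ an auxiliary hyperbolic metric by gluing it from $n$ pairs of pants $Q_1,\dots,Q_n$ with geodesic boundary. Let $U_i$ be the interior of $Q_i$ and choose $m_i\in U_i$. By Proposition 3, it suffices to show that the inclusion induces a quasi-isometric embedding
$$
h_i\colon F_2\cong\pi_1(Q_i,m_i)\to\pi_1(M,m_i).
$$

In a compact hyperbolic surface with geodesic or empty boundary, every based homotopy class of loops contains exactly one geodesic loop, and that loop is shortest in its class. This holds because the universal cover is a convex subset of the hyperbolic plane.

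Represent $w\in\pi_1(Q_i,m_i)$ by a geodesic loop $c$ in $Q_i$. It is also a geodesic loop in $M$, so it is shortest in the class $h_i(w)$. Comparing it with a product of generating loops gives $\operatorname{length}(c)\le C|h_i(w)|$. In particular, $h_i(w)=1$ forces $c$ to be constant, so $h_i$ is injective. Lemma 2, applied to $Q_i$, gives $|w|\le C'(1+|h_i(w)|)$. Finally, $h_i$ is Lipschitz, as is every homomorphism of finitely generated groups. This completes the proof of Theorem B. ∎

**Remark (the symplectic variant).** It is noted in [BK] that on a symplectic manifold $(M,\omega)$ one may replace $\mathcal G$ by $\operatorname{Symp}_0$ or $\operatorname{Ham}$. Only Lemma 1 changes, and it needs Darboux's theorem with parameters. In Step 1, use symplectic frames and let $\kappa_t$ be the Darboux chart given by Moser's method for $E_t^*\omega$. This chart is determined by that form and is smooth in $t$, so again $e_1=e_0$. In Step 2, write $\iota_{X_t}\omega=dH_t$ on $e_t(\Delta)$ with $H_t(c(t))=0$, and use the Hamiltonian $H_t\circ P_t$.
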